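\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm, times}
\usepackage[colorlinks]{hyperref}

\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}\newcommand{\cH}{\mathcal H}\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}\newcommand{\cN}{\mathcal N}\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}\newcommand{\cR}{\mathcal R}\newcommand{\cS}{\mathcal S}
\newcommand{\bC}{\mathbb C}\newcommand{\bD}{\mathbb D}\newcommand{\bT}{\mathbb T}
\newcommand{\fH}{\mathfrak H}\newcommand{\fC}{\mathfrak C}
\newcommand{\fD}{\mathfrak D}\newcommand{\fK}{\mathfrak K}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator*{\LIM}{LIM}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
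\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Projective Hilbert modules on quotients of the polydisc]{The projective Hilbert modules on the polydisc and its quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\theta(\bD^d)$ be the polydisc or its quotient by a pseudo-reflection group $G(m,t,d)$. We determine the projective objects in the category of all Hilbert modules over $\cA(\theta(\bD^d))$. Up to similarity, they are the direct sums of a module over the continuous functions on the \v Silov boundary and a Hardy module of finite multiplicity carried by the analytic discs in the boundary. The case $d=1$ settles the question whether the unilateral shift is projective over the disc algebra: it is.

In the cramped category, the same modules with arbitrary multiplicity are projective, and they are the only completely bounded projective objects. On a quotient of any bounded symmetric domain of dimension at least two, no non-zero Hilbert module of holomorphic functions is projective in either category.
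\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Background}

The search for projective Hilbert modules began with Douglas and Paulsen \cite{DP}. Carlson, Clark, Foias and Williams \cite{CCFW} found the first examples, the unitary modules over the disc algebra. A description of all projective modules has been missing even for that algebra, see \cite{Cl1, Cl2}. We give one for the polydisc in every dimension and for its quotients by the groups $G(m,t,d)$.

\begin{definition}
A \emph{Hilbert module} over a function algebra $\cA$ is a separable Hilbert space with a bounded unital representation $f\mapsto T_f$ of $\cA$. We write $fx$ for $T_fx$. A \emph{module map} is a bounded intertwining operator, and two modules are \emph{similar} if there is an invertible module map between them. The category of all Hilbert modules is denoted by $\fH$. The \emph{cramped} category $\fC$ consists of the modules similar to a contractive one, and $\fD$ consists of those for which $f\mapsto T_f$ is completely bounded. An object $\cP$ of one of these categories is \emph{projective} if every surjective module map onto $\cP$ from an object of that category has a right inverse which is a module map.
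\end{definition}

By Paulsen's similarity theorem \cite[Theorem 9.1]{Paulsen}, $\fD\subset\fC\subset\fH$. Over the disc algebra, the projective objects of $\fC$ are the modules similar to isometric ones \cite{CCFW, Ferguson}. In $\fH$, Pisier's example \cite{Pisier} shows that the shift of infinite multiplicity is not projective. The case of finite multiplicity is recorded as open by Clou\^atre \cite{Cl1}, who also showed that the left spectrum of a projective module lies in the circle \cite{Cl2}.

In several variables, modules over the continuous functions on the \v Silov boundary were shown to be projective, in various settings, by Carlson and Clark \cite{CC}, Guo \cite{Guo}, Chen and Guo \cite{ChenGuo}, and Didas and Eschmeier \cite{DE}. Quotient domains were taken up by Bhattacharyya, Bhowmik and Sau \cite{BBS}. For the groups $G(m,t,d)$ with $d\ge2$, they deduced from the failure of Nehari's theorem that the Hardy modules $H^2_\rho(\theta(\bD^d))$ are projective neither in $\fH$ nor in $\fC$. They also proved that normal modules over the continuous functions on the \v Silov boundary are projective in the smaller category of normal modules. Their paper leaves open which objects are projective in $\fH$ and in $\fC$.

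Let $\Omega\subset\bC^d$ be a bounded symmetric domain in its Harish-Chandra realization. Let $G$ be a finite pseudo-reflection group preserving $\Omega$, with basic polynomial map $\theta$. Composition with $\theta$ identifies $\cA(\theta(\Omega))$ with the algebra $\cA(\Omega)^G$ of invariant functions \cite{BDGR}. For $\Omega=\bD^d$ we consider two cases.

In the first case, $d\ge1$, $G$ is trivial and $\theta$ is the identity. Put $p=z_1\cdots z_d$, and let $X_G$ be the disjoint union of $d$ copies of $\bT^{d-1}$. For $\tau$ in the $j$-th copy and $\zeta\in\overline\bD$, let $\gamma(\tau,\zeta)$ be obtained by inserting $\zeta$ into $\tau$ as the $j$-th coordinate.

In the second case, $d\ge2$ and $G=G(m,t,d)$, where $t$ divides $m$. This group is generated by the permutations and the diagonal matrices with entries $e^{2\pi i\nu_j/m}$, where $\nu_j\in\mathbb Z$ and $t$ divides $\sum\nu_j$. With $E_i$ denoting the elementary symmetric polynomials, we have \cite{Rudin}
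\[
\theta_i=E_i(z_1^m,\dots,z_d^m)\quad(i<d),\qquad \theta_d=p:=(z_1\cdots z_d)^{m/t}.
\]
Put $X_G=\bT^{d-1}/S_{d-1}$ and
\[
\gamma(\tau,\zeta)=\bigl(E_1(\tau)+\zeta^t\overline{E_{d-1}(\tau)},\ \dots,\ E_{d-1}(\tau)+\zeta^t\overline{E_1(\tau)},\ \zeta\bigr).
\]
Then $\theta(z)=\gamma((z_2^m,\dots,z_d^m),p(z))$ for $z\in\overline\bD\times\bT^{d-1}$. In both cases, the discs $\gamma(\tau,\cdot)$ parametrize the images of the one-dimensional faces of the polydisc.

\begin{definition}
A \emph{unitary} $C(X)$-module is a $*$-representation of $C(X)$. It has \emph{finite multiplicity} if it is a finite direct sum of modules $L^2(\nu)$. A \emph{boundary module} is a unitary module over $C(\theta(\bT^d))=C(\bT^d)^G$. A \emph{face module} is a vector-valued Hardy space $H^2(\cE)$ on the disc, where $\cE$ is a unitary $C(X_G)$-module and $f\in\cA(\theta(\bD^d))$ acts by
\[
(fF)(\zeta)=f(\gamma(\cdot,\zeta))\,F(\zeta).
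\]
\end{definition}

For instance, on the symmetrized bidisc the coordinates act on a face module as $(U+\zeta U^*,\zeta)$, where $U$ is a unitary operator on $\cE$.

\begin{itemize}
\item Part 1 concerns one variable. We show that the shift of finite multiplicity is projective in $\fH$, and that every projective module is similar to an isometric one. Both statements are proved with a compact space of parameters, because this is the form needed later.

\item Part 2 contains the classification, which is the main result.

\begin{theorem}\label{main}
Let $G$ be trivial or $G(m,t,d)$. A Hilbert module over $\cA(\theta(\bD^d))$ is projective in $\fH$ if and only if it is similar to $\cN\oplus H^2(\cE)$, where $\cN$ is a boundary module and $H^2(\cE)$ is a face module with $\cE$ of finite multiplicity.
\end{theorem}

Either summand may be zero. In the cramped category the restriction on multiplicity disappears.

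\begin{theorem}\label{cramped}
Let $G$ be trivial or $G(m,t,d)$. The direct sum of a boundary module and an arbitrary face module is projective in $\fC$. Every completely bounded module which is projective in $\fC$ is similar to such a sum.
\end{theorem}

One step in the proofs is valid for all bounded symmetric domains.

\begin{theorem}\label{interior}
Let $\theta(\Omega)$ be a quotient of a bounded symmetric domain of dimension $d\ge2$. No non-zero Hilbert module of (scalar or vector-valued) holomorphic functions on $\theta(\Omega)$ with continuous point evaluations is projective in $\fH$ or in $\fC$. In either category, $H^2_\rho(\theta(\Omega))$ is projective if and only if $d=1$.
\end{theorem}
\end{itemize}

These theorems contain the two results of \cite{BBS} quoted above. On the bidisc and the symmetrized bidisc, contractive modules are completely contractive \cite{Ando, AY}, so Theorem \ref{cramped} lists all projective objects of $\fC$ there. In general we have not been able to remove complete boundedness from its second assertion. Nor do we classify the projective modules on the other bounded symmetric domains.

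Several tools are borrowed. Bourgain's theorem on the disc algebra was applied to polynomially bounded operators by Bercovici and Prunaru \cite{BP}, see also \cite{Gamal}. The analytic cut-off in Section \ref{disc} is of a kind familiar from \cite{Bourgain}. The construction in Section \ref{asymptote} is an equivariant version of the unitary asymptote of Sz.-Nagy and K\'erchy \cite{Kerchy}. The projectivity of boundary modules is a result of the type found in \cite{CCFW, ChenGuo, DE}, and we claim no novelty for it.

\section{Lifting, duality and averaging}

From now on $\fK$ stands for $\fH$ or $\fD$. Unless a category is named, the words module and projective refer to $\fK$. The \emph{bound} of a module is the norm of $f\mapsto T_f$ if $\fK=\fH$, and its completely bounded norm if $\fK=\fD$. In the latter case, estimates of module bounds are to be read for matrices of functions acting on columns of vectors. Their proofs do not change, since a bounded linear map into a function algebra is completely bounded with the same norm. Parameter spaces $X$ are compact and metrizable, and $C$ denotes a constant which may change from line to line.

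The Banach dual $\cH'$ of a module, with the transposed action, is a module with the same bound. A module $\cP$ is projective exactly when $\cQ=\cP'$ is \emph{injective}, that is, when module maps into $\cQ$ extend from submodules.

\begin{lemma}\label{uniform}
Let $\cP$ be projective and let $q:\cJ\to\cK$ be a surjective module map. Every module map $W:\cP\to\cK$ has a lift $\widehat W:\cP\to\cJ$, that is, a module map with $q\widehat W=W$. For each $M$ there is a constant $C$ such that one can take $\|\widehat W\|\le C\|W\|$ whenever $q$ is a coisometry and $\cJ$ has bound at most $M$. The same holds in $\fC$, with $\cJ$ contractive in the second assertion.

Dually, a module map $W$ into an injective module, defined on a submodule of a module of bound at most $M$, has an extension of norm at most $C\|W\|$.
\end{lemma}

\begin{proof}
To obtain a lift, split the projection of $\{(v,x)\in\cJ\oplus\cP:qv=Wx\}$ onto $\cP$. If there were no constant $C$, we could choose $q_n$ and $W_n$ such that $\|W_n\|=1$ and $W_n$ has no lift of norm at most $4^n$. A lift of $(2^{-n}W_n)_n$ along $\bigoplus q_n$ gives lifts of $W_n$ of norm $O(2^n)$, a contradiction.
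\end{proof}

The unimodular functions $u\in C(X)$ form an abelian group, which therefore has an invariant mean. If $C(X)$ acts boundedly on a Hilbert space, the mean of $\|ux\|^2$ defines an equivalent norm for which the action is unitary. If $L$ is an operator between two such spaces, the mean of $u^{-1}Lu$ commutes with $C(X)$. We call this \emph{averaging} $L$.

Let $\cB(X)=C(X;\cA(\bD))\subset C(X\times\bT)$, with disc variable $\zeta$. If $\cE$ is a unitary $C(X)$-module, then $H^2(\cE)$ is a $\cB(X)$-module. Face modules arise from these through the homomorphism $f\mapsto f\circ\gamma$ of $\cA(\theta(\bD^d))$ into $\cB(X_G)$.

\begin{lemma}\label{wold}
Suppose $C(X)$ acts boundedly on $\cH$ and commutes with an operator $T$ such that $C^{-1}\|x\|\le\|T^nx\|\le C\|x\|$ for all $x$ and $n$. Then, with $T$ as $\zeta$, the space $\cH$ is a $\cB(X)$-module similar to $\cN\oplus H^2(\cE)$, where $\cN=\bigcap_nT^n\cH$ is a unitary $C(X\times\bT)$-module.
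\end{lemma}

\begin{proof}
An invariant mean of $\|uT^nx\|^2$ over $u$ and $n$ makes $T$ isometric and the action of $C(X)$ unitary. The subspaces $\bigcap_n T^n\cH$ and $\cE=\ker T^*$ of the Wold decomposition then reduce $C(X)$.
\end{proof}

\part{Projectivity in one variable}

\section{The Hardy space of the disc is a projective Hilbert module}\label{disc}

Bourgain's theorem \cite{Bourgain, Pisier2} gives a constant $\kappa$ such that every bounded operator $u$ from $\cA(\bD)$ into a Hilbert space satisfies
\begin{equation}\label{bourgain}
\sum_i\|u(f_i)\|^2\le K^2\Bigl\|\sum_i|f_i|^2\Bigr\|_\infty,\qquad K=\kappa\|u\|,
\end{equation}
for all finite families $(f_i)$. By Pietsch's theorem, if an operator $u$ on a subspace of $C(Z)$ satisfies the inequality in \eqref{bourgain}, then $\|u(f)\|\le K\|f\|_{L^2(\mu)}$ for some probability measure $\mu$ on $Z$. Let $\lambda$ denote normalized Lebesgue measure on $\bT$.

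\begin{thm}\label{shift}
Let $\cJ$ be an $\cA(\bD)$-module in $\fH$ of bound at most $M$. Let $q:\cJ\to H^2$ be a module map such that every $g\in H^2$ has a preimage of norm at most $M\|g\|$. Then $q$ has a right inverse which is a module map of norm at most $9\kappa M^2$.
\end{thm}

\begin{proof}
Put $K=\sqrt2\,\kappa M^2$, and let $\mathcal L$ be the set of module maps $L:H^2\to\cJ$ with $\|L\|\le3K$. For $L\in\mathcal L$, the map $qL$ is multiplication by a function $\varphi_L\in H^\infty$.

\smallskip
\noindent\textbf{Step 1: for every probability density $\omega_0$ on $\bT$ there is $L\in\mathcal L$ with}
\begin{equation}\label{weighted}
\int|1-\varphi_L|\,\omega_0\,d\lambda\le\frac{\sqrt2}{3}<\frac12 .
\end{equation}
Let $g\in H^2$ have real part $\sqrt{\omega_0}$ on $\bT$, with $g(0)$ real. Then $\|g\|\le\sqrt2$, and we choose $v$ with $qv=g$ and $\|v\|\le\sqrt2M$. The theorems of Bourgain and Pietsch give a probability measure $\mu=\omega_1\,d\lambda+\mu_s$, with $\mu_s$ singular, such that
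\[
\|fv\|\le K\|f\|_{L^2(\mu)}\qquad(f\in\cA(\bD)).
\]
Let $h\in H^2$ have real part $\sqrt{\omega_1}$ and norm at most $\sqrt2$, and put $F=g+h/3$. The function $F$ has positive real part in $\bD$, so it is outer. On $\bT$ we have $|F|\ge\sqrt{\omega_0}+\sqrt{\omega_1}/3$. Hence
\[
\|fv\|^2\le9K^2\bigl(\|fF\|_{H^2}^2+\|f\|_{L^2(\mu_s)}^2\bigr).
\]
The pairs $(fF,f)$ are dense in $H^2\oplus L^2(\mu_s)$. Indeed, if $(a,b)$ is orthogonal to all of them, then $F\bar a\,d\lambda+\bar b\,d\mu_s$ annihilates $\cA(\bD)$. So $b=0$ by the F. and M. Riesz theorem, and then $a=0$ because $F$ is outer. Thus $(fF,f)\mapsto fv$ extends to a module map $V:H^2\oplus L^2(\mu_s)\to\cJ$ of norm at most $3K$.

Since $\zeta$ is unitary on $L^2(\mu_s)$, the map $qV$ sends this summand into $\bigcap_n\zeta^nH^2=\{0\}$. Therefore $L=V|_{H^2}$ belongs to $\mathcal L$ and satisfies $qLF=qv=g$. It follows that $1-\varphi_L=h/(3F)$ and $|1-\varphi_L|\,\omega_0\le|h|\sqrt{\omega_0}/3$. The Cauchy--Schwarz inequality gives \eqref{weighted}.

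\smallskip
\noindent\textbf{Step 2: a uniform estimate.}
The set $\mathcal L$ is convex and compact in the weak operator topology. So $\{1-\varphi_L:L\in\mathcal L\}$ is convex and weak$^*$ compact in $L^\infty$. If it missed the closed ball of radius $1/2$, there would be $k\in L^1$ of norm one with $\operatorname{Re}\int(1-\varphi_L)k\,d\lambda>1/2$ for all $L\in\mathcal L$. This contradicts \eqref{weighted} with $\omega_0=|k|$. Hence $\|1-\varphi_L\|_\infty\le1/2$ for some $L\in\mathcal L$. The map $f\mapsto L(f/\varphi_L)$ is a right inverse of $q$ of norm at most $6K\le9\kappa M^2$.
\end{proof}

\section{The disc algebra with parameters}

We use standard facts on direct integrals, multiplicity and measurable selection, see \cite[Chapter IV and Appendix]{Takesaki}. Suppose $C(X)$ acts unitarily on a $\cB(X)$-module of bound $M$. Then the module is a direct integral over $X$, and $f$ acts as $\int^\oplus f(x,T_x)$, where almost every $T_x$ is polynomially bounded with constant $M$.

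\begin{thm}\label{parameters}\leavevmode
\begin{enumerate}
\item[(i)] Every projective $\cB(X)$-module is similar to $\cN\oplus H^2(\cE)$, where $\cN$ is a unitary $C(X\times\bT)$-module and $\cE$ is a unitary $C(X)$-module.
\item[(ii)] The $\cB(X)$-module $H^2(\cE)$ is projective in $\fH$ if and only if $\cE$ has finite multiplicity.
\end{enumerate}
\end{thm}

\begin{proof}
(i) Let $\cP$ be projective. Renorm $\cQ=\cP'$ so that $C(X)$ acts unitarily, let $M$ be its bound, and fix $y\in\cQ$. Apply \eqref{bourgain} in each fibre and integrate. This shows that the map $f\mapsto fy$ on $\cB(X)$ satisfies the inequality in \eqref{bourgain} with $K=\kappa M\|y\|$. So there is a probability measure $\mu$ on $X\times\bT$ such that this map extends to the closure of $\cB(X)$ in $L^2(\mu)$, with norm at most $K$. By Lemma \ref{uniform}, it extends further to a module map $V:L^2(\mu)\to\cQ$ with $\|V\|\le C\|y\|$, where $C$ does not depend on $y$. Then
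\[
y=\zeta^nV(\bar\zeta^{\,n}),\qquad\|V(\bar\zeta^{\,n})\|\le C\|y\|\qquad(n\ge1).
\]
By duality, the powers of $T_\zeta$ are uniformly bounded below on $\cP$. Lemma \ref{wold} applies.

(ii) For sufficiency we may take $\cE=L^2(\nu)$. Let $q:\cJ\to H^2(\cE)$ be a surjective module map, with $C(X)$ acting unitarily on $\cJ$. The part of $\cJ$ singular to $\nu$ is a direct summand on which $q$ vanishes, so we discard it. Then $\cJ=\int^\oplus\cJ_x\,d\nu$ and $q=\int^\oplus q_x\,d\nu$, where $q_x:\cJ_x\to H^2$. Since $qq^*$ is bounded below, almost all $q_x$ satisfy the hypothesis of Theorem \ref{shift} with a common $M$. So for almost every $x$ there is $v\in\cJ_x$ with
\[
q_xv=1,\qquad\|f(T_x)v\|\le9\kappa M^2\|f\|_{H^2}\quad\text{for all polynomials }f.
\]
It suffices to impose the inequality for countably many $f$, so these are Borel conditions on $(x,v)$. By von Neumann's selection theorem, $v=v(x)$ can be chosen measurably. Then $\sum c_k(x)\zeta^k\mapsto\sum c_k(x)T_x^kv(x)$ extends to a module map which is a right inverse of $q$.

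For necessity, let $S$ be the shift on $H^2(\ell^2)$. Pisier \cite{Pisier} constructed a polynomially bounded operator $\bigl[\begin{smallmatrix}S^*&Y\\0&S\end{smallmatrix}\bigr]$ which is not similar to a contraction. Let $\cK$ be the associated $\cA(\bD)$-module and $q:\cK\to H^2(\ell^2)$ the second coordinate projection. No module map is a right inverse of $q$, since otherwise the operator would be similar to $S^*\oplus S$.

Suppose $H^2(\cE)$ is projective and $\cE$ does not have finite multiplicity. For every $k$, the module $\cE$ has a summand $\bC^k\otimes L^2(\nu_k)$, with $\nu_k$ a probability measure. By Lemma \ref{uniform}, the inclusion of $H^2(\bC^k)\otimes L^2(\nu_k)$ into $H^2(\ell^2)\otimes L^2(\nu_k)$ lifts to $\cK\otimes L^2(\nu_k)$, with norm bounded independently of $k$. Compress the lifts to the constants in $L^2(\nu_k)$. We obtain uniformly bounded $\cA(\bD)$-module maps $L_k:H^2(\ell^2)\to\cK$ such that $qL_k$ is the orthogonal projection onto $H^2(\bC^k)$. A weak limit point of $(L_k)$ is a right inverse of $q$, a contradiction.
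\end{proof}

\part{Projectivity in several variables}

\section{Projective modules vanish at interior points}

Let $G$ be any finite group of linear automorphisms of $\Omega$, and let $\cA=C(X;\cA(\Omega))^G$. For $a\in\Omega$ and a unitary $C(X)$-module $\cE$, let $\cE_a$ denote $\cE$ with $f\in\cA$ acting as $f(\cdot,a)$.

\begin{thm}\label{vanish}
If $d\ge2$ and the $\cA$-module $\cP$ is projective in $\fH$, $\fC$ or $\fD$, then every module map $W:\cP\to\cE_a$ is zero.
\end{thm}

The idea is that $W$ lifts to the Hardy module of each of infinitely many discs through $a$, and that these discs have disjoint boundaries.

\begin{proof}
For a suitable inner product on $\bC^d$, the set $\overline\Omega$ lies in the closed unit ball and meets the unit sphere in the \v Silov boundary \cite[Theorem 6.5]{Loos}. No non-zero polynomial vanishes on the \v Silov boundary. As $d\ge2$, it therefore contains points $\xi_1,\xi_2,\dots$ on distinct complex lines through $0$. Let $\phi$ be an automorphism of $\Omega$ with $\phi(0)=a$. It extends to a homeomorphism of $\overline\Omega$.

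Let $\cJ_i$ be $H^2(\cE)$ with $f$ acting as multiplication by $f(\cdot,\phi(\zeta\xi_i))$. This module is completely contractive, and evaluation at $0$ is a coisometric module map onto $\cE_a$. By Lemma \ref{uniform}, $W$ has lifts $W_i:\cP\to\cJ_i$ with $\|W_i\|\le C$ for all $i$. Put
\[
h_i(z)=\langle\phi^{-1}(z),\xi_i\rangle,\qquad\psi_{i,n}=\sum_{\sigma\in G}(h_i\circ\sigma)^n\in\cA.
\]
We have $|h_i|\le1$ on $\overline\Omega$, with equality exactly on the circle $\phi(\bT\xi_i)$. These circles are disjoint. So, for fixed $k$ and large $n$, we have $\sum_{i\le k}|\psi_{i,n}|\le2|G|$ on $\overline\Omega$. Let $M$ be the norm of the action on $\cP$. Averaging over signs $\epsilon_i=\pm1$ gives, for such $n$ and $x\in\cP$,
\[
\sum_{i\le k}\|\psi_{i,n}x\|^2\le\max_{\epsilon}\Bigl\|\sum_{i\le k}\epsilon_i\psi_{i,n}x\Bigr\|^2\le4|G|^2M^2\|x\|^2 .
\]
At a point of $\phi(\bT\xi_i)$, the value of $\psi_{i,n}$ is $\sum_\sigma c_\sigma^n$, where $|c_\sigma|\le1$ and at least one $c_\sigma$ is unimodular. The Ces\`aro limit in $n$ of $|\sum_\sigma c_\sigma^n|^2$ counts the pairs with $c_\sigma\overline{c_{\sigma'}}=1$, so it is at least $1$. By dominated convergence,
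\[
k\|Wx\|^2\le\sum_{i\le k}\|W_ix\|^2\le\lim_{L\to\infty}\frac1L\sum_{n\le L}\sum_{i\le k}\|W_i\psi_{i,n}x\|^2\le4C^2|G|^2M^2\|x\|^2 .
\]
Since $k$ is arbitrary, $Wx=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{interior}]
On a non-zero module of holomorphic functions, some point evaluation followed by a linear functional is a non-zero module map into $\bC_a$. So Theorem \ref{vanish} settles the case $d\ge2$. If $d=1$, then $G$ is cyclic, $\theta(\Omega)$ is a disc, and $H^2_\rho(\theta(\Omega))$ is the shift of multiplicity one. Theorem \ref{shift} applies.
\end{proof}

Let $\Av$ denote the average over the finite group under consideration. Write $f_r(x,z)=f(x,rz)$. For a module $\cH$, let $\cH_r$ be the same space with $f$ acting as $f_r$.

\begin{corollary}\label{dilate}
Let $\Omega=\bD^d$, $d\ge2$ and $0<r<1$. If $\cP$ is projective, then every module map $W:\cP\to\cH_r$ is zero.
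\end{corollary}

\begin{proof}
Let $\cE$ be $\cH$, renormed to be a unitary $C(X)$-module, and let $\cA$ act on $H^2(\bD^d;\cE)$ by multiplication. Define
\[
\Pi:H^2(\bD^d;\cE)\to\cH_r,\qquad\Pi\Bigl(\sum_\alpha z^\alpha y_\alpha\Bigr)=\sum_\alpha r^{|\alpha|}\Av(z^\alpha)\,y_\alpha ,
\]
where $\Av(z^\alpha)$ acts as it does on $\cH$. This map is bounded and onto. It is a module map because $\Av(f_rz^\alpha)=f_r\Av(z^\alpha)$ for invariant $f$. Lift $W$ along $\Pi$. By Theorem \ref{vanish}, the lift followed by evaluation at any $a\in\bD^d$ is zero. So the lift is zero.
\end{proof}

\section{Making a monomial unitary}\label{asymptote}

Let $\cR=C(X;\cA(\bD^d))\subset C(X\times\bT^d)$, let $\Gamma$ be a finite group of linear automorphisms of $\bD^d$, and let $\cA=\cR^\Gamma$. For a monomial $w$ in $z_1,\dots,z_d$, put
\[
\Gamma_w=\{\sigma\in\Gamma:w\circ\sigma=w\},\qquad\cB_0=\bigcup_{n\ge0}\bar w^{\,n}\cR^{\Gamma_w},\qquad\cB=\overline{\cB_0}.
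\]
We assume that, for $z\in\bT^d$ and $\sigma\in\Gamma$,
\begin{equation}\label{separate}
w(\sigma z)=w(z)\quad\Longrightarrow\quad g(x,\sigma z)=g(x,z)\ \text{ for all }g\in\cB,\ x\in X.
\end{equation}

\begin{example}\label{three}
Three choices will be used. In (a) and (b), $X$ is a point and $\Gamma=G$ is as in Theorem \ref{main}.

(a) If $w=p$, then $\Gamma_w=G$ and $\cB=C(\bT^d)^G$.

(b) Let $G=G(m,t,d)$ and $w=(z_2\cdots z_d)^m$. Then $\Gamma_w$ is generated by the diagonal elements of $G$ and the permutations of $z_2,\dots,z_d$. The Laurent monomials fixed by the diagonal elements and holomorphic in $z_1$ are $p^kz_2^{m\beta_2}\cdots z_d^{m\beta_d}$, with $k\ge0$ and $\beta_i\in\mathbb Z$. So the map $z\mapsto((z_2^m,\dots,z_d^m),p(z))$ from $\bT^d$ onto $X_G\times\bT$ identifies $\cB$ with $\cB(X_G)$, and the inclusion $\cA\subset\cB$ with $f\mapsto f\circ\gamma$. If $w(\sigma z)=w(z)$, then $(\sigma z)_1^m=z_1^m$, because $p^t=z_1^mw$ is invariant. Then $z$ and $\sigma z$ have the same image in $X_G\times\bT$, which proves \eqref{separate}. If $G$ is trivial, the monomials $w_j=\prod_{i\ne j}z_i$ give the $d$ direct summands of $\cB(X_G)$.

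(c) Let $\Gamma$ be $S_d$ or trivial, and let $w=z_j$. Then $\cB=C(X\times\bT;\cA(\bD^{d-1}))^{\Gamma_w}$, where $\Gamma_w$ is $S_{d-1}$ or trivial. Condition \eqref{separate} is clear.
\end{example}

Fix a Banach limit $\LIM$.

\begin{proposition}\label{tilde}
To each $\cA$-module $\cJ$ one can associate a $\cB$-module $\widetilde\cJ$ and an $\cA$-module map $\iota:\cJ\to\widetilde\cJ$ with the following properties.
\begin{enumerate}
\item[(i)] The span of $\cB\,\iota(\cJ)$ is dense, and $\|\iota y\|^2=\LIM_n\|\Av(w^n)y\|^2$. The bound of $\widetilde\cJ$ as an $\cA$-module is at most that of $\cJ$.
\item[(ii)] Every $\cA$-module map $W$ from $\cJ$ into a $\cB$-module equals $\widetilde W\iota$ for a $\cB$-module map $\widetilde W$.
\item[(iii)] If $\cJ_0$ is a submodule of $\cJ$, then $\widetilde{\cJ_0}$ is a submodule of $\widetilde\cJ$, and the maps $\iota$ agree on $\cJ_0$.
\end{enumerate}
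\end{proposition}

\begin{proof}
Let $M$ be the bound of $\cJ$. If $g\in\cB_0$, then $\Av(w^ng)\in\cA$ for large $n$. For $\eta=\sum_ig_i\otimes y_i$ in the algebraic tensor product $\cB_0\otimes\cJ$, put
\[
\|\eta\|^2=\LIM_n a_n^2,\qquad a_n=\Bigl\|\sum_i\Av(w^ng_i)\,y_i\Bigr\| .
\]
This is a Hilbertian seminorm, and $\|g\otimes y\|\le M\|g\|\|y\|$. Let $\widetilde\cJ$ be the associated Hilbert space and $\iota y=1\otimes y$. Then (iii) is clear. Let $\cB_0$ act on the first factor. The functions $w^{\pm1}$ act isometrically. For $f\in\cA$ we have $fg\otimes y=g\otimes fy$ in $\widetilde\cJ$, so $f$ acts with norm at most $M\|f\|$.

We show that all of $\cB_0$ acts boundedly. For $g\in\cB_0$ and a finite interval $I$ of large integers, put
\[
\Theta_I(g)=\frac1{|I|}\sum_{n\in I}\bar w^{\,n}\Av(w^ng)
=\frac1{|\Gamma|}\sum_{\sigma\in\Gamma}\Bigl(\frac1{|I|}\sum_{n\in I}\Bigl(\frac{w\circ\sigma}{w}\Bigr)^{n}\Bigr)\,g\circ\sigma .
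\]
The first expression shows that $\Theta_I(g)$ lies in $\cB_0$ and acts with norm at most $M\|g\|$. The second, together with \eqref{separate}, shows that $\Theta_I(g)\to\delta g$ pointwise as $|I|\to\infty$. Here $\delta(z)$ is the proportion of those $\sigma\in\Gamma$ for which $w(\sigma z)=w(z)$. Choose a polynomial $\chi$ with $\chi(k/|\Gamma|)=|\Gamma|/k$ for $1\le k\le|\Gamma|$. Then
\begin{equation}\label{recover}
\chi(\Theta_I(1))\,\Theta_I(g)\longrightarrow g\qquad(|I|\to\infty)
\end{equation}
boundedly and pointwise, hence weakly in $C(X\times\bT^d)$. The functions on the left act with norm at most $C\|g\|$, where $C$ depends only on $M$ and $|\Gamma|$. For fixed $\eta$, the map $g\mapsto g\eta$ is norm continuous, hence weakly continuous. So $\|g\eta\|\le C\|g\|\|\eta\|$, and the action extends to $\cB$. This proves (i).

For (ii), define $\widetilde W\eta=\sum_ig_iWy_i$. Since $\LIM$ is shift invariant, for each $L$ there are arbitrarily distant intervals $I$ of length $L$ on which the mean of $a_n$ is at most $\|\eta\|+1/L$. For such $I$,
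\[
\Bigl\|\sum_i\Theta_I(g_i)Wy_i\Bigr\|=\Bigl\|\frac1L\sum_{n\in I}\bar w^{\,n}W\sum_i\Av(w^ng_i)y_i\Bigr\|\le C\bigl(\|\eta\|+1/L\bigr).
\]
Multiply by $\chi(\Theta_I(1))$ and use \eqref{recover}. This gives $\|\widetilde W\eta\|\le C\|\eta\|$.
\end{proof}

\begin{corollary}\label{transfer}\leavevmode
\begin{enumerate}
\item[(i)] If $\cP$ is projective over $\cA$, then $\widetilde\cP$ is projective over $\cB$.
\item[(ii)] A projective $\cB$-module is projective over $\cA$.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) Given a surjective $\cB$-module map $q:\cJ\to\widetilde\cP$, lift $\iota$ to an $\cA$-module map $W:\cP\to\cJ$. The $\cB$-module map $q\widetilde W$ is the identity on $\iota(\cP)$, hence everywhere.

(ii) We prove the dual statement. Let $\cQ$ be injective over $\cB$, and let $W:\cJ_0\to\cQ$ be an $\cA$-module map on a submodule of $\cJ$. Extend $\widetilde W$ from $\widetilde{\cJ_0}$ to $\widetilde\cJ$ and compose with $\iota$.
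\end{proof}

\begin{corollary}\label{boundary}
Boundary modules are projective and injective in $\fH$.
\end{corollary}

\begin{proof}
Averaging a linear right inverse shows that every module over $C(\bT^d)^G$ is projective over that algebra. Apply Corollary \ref{transfer}(ii) to Example \ref{three}(a). The dual of a boundary module is a boundary module, so injectivity follows.
\end{proof}

\section{Reduction to the faces}

In this section $\Gamma$ is $S_d$ or trivial, and $\cA=\cR^\Gamma$. The goal is the following statement.

\begin{thm}\label{summand}
Every projective module over $\cA(\bD^d)^\Gamma$ is similar to a direct summand of $\cN\oplus\cF$, where $\cN$ is a boundary module and $\cF$ is a face module.
\end{thm}

The proof makes the variables unitary one at a time. It rests on a comparison of a module with its dilations. Put $s_n=z_1^n+\dots+z_d^n$. For a vector $y$ in an $\cA$-module, define
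\[
\beta_b(y)^2=\frac1{b+1}\sum_{n=0}^b\|s_ny\|^2,\qquad|y|_N^2=\sum_{i=0}^N2^{i-N}\beta_{2^i}(y)^2 .
\]
Since $s_0=d$, each $|\cdot|_N$ is an equivalent Hilbert norm. The bound of the module does not increase when this norm is used.

\begin{lemma}\label{estimate}
Let $N\ge1$ and $r=1-2^{-N}$. In a module of bound $M$,
\[
\|(f-f_r)y\|\le C_dM\|f\|\,|y|_N\qquad(f\in\cA),
\]
where $C_d$ depends only on $d$.
\end{lemma}

\begin{proof}
We first show that, for $h\in\cR$, $b\ge1$ and $1\le j\le d$,
\begin{equation}\label{newton}
\|\Av(z_j^bh)\,y\|\le C_dM\|h\|\,\beta_b(y).
\end{equation}
The variable $u_j$ is a root of $\prod_i(v-u_i)$. So Newton's identities give polynomials $c_{jl}$ with $u_j^d=\sum_{l=1}^dc_{jl}(u)(u_1^l+\dots+u_d^l)$. For $0\le n\le b/d$, substitute $u_i=z_i^n$ to get
\[
\Av(z_j^bh)=\sum_{l=1}^d\Av\bigl(z_j^{b-dn}c_{jl}(z_1^n,\dots,z_d^n)\,h\bigr)\,s_{ln}.
\]
Hence $\|\Av(z_j^bh)y\|^2\le C_dM^2\|h\|^2\sum_l\|s_{ln}y\|^2$. There are at least $(b+1)/d$ admissible values of $n$, and averaging over them gives \eqref{newton}.

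Next let $f\in\cA(\bD)$ and $F=f-f_r$. Let $V_b$ be the de la Vall\'ee Poussin operator, whose multiplier is $1$ on $[0,b]$, is $0$ on $[2b,\infty)$ and is linear in between. Its norm is at most $3$. Bernstein's inequality gives
\[
\|V_bF\|=\|V_bf-(V_bf)_r\|\le6b\,2^{-N}\|f\|.
\]
Now write
\[
F=V_1F+\sum_{i=0}^{N-1}(V_{2^{i+1}}-V_{2^i})F+(I-V_{2^N})F .
\]
The first term is divisible by $z$, the $i$-th term of the sum by $z^{2^i}$, and the last term by $z^{2^N}$. The last term has norm at most $8\|f\|$. So $F=\sum_{i=0}^N2^{i-N}z^{2^i}h_i$, where $h_i$ depends linearly on $f$ and $\|h_i\|\le C\|f\|$.

For $f\in\cA$, dilate the variables one at a time to obtain
\[
f-f_r=\sum_{j=1}^d\sum_{i=0}^N2^{i-N}z_j^{2^i}h_{ij},\qquad h_{ij}\in\cR,\quad\|h_{ij}\|\le C\|f\|.
\]
Apply $\Av$, then \eqref{newton}, and then the Cauchy--Schwarz inequality.
\end{proof}

From now on we use the Banach limit
\[
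\LIM_na_n=\lim_{N\to\mathcal U}\ \frac12\sum_{i=0}^N\frac{2^{i-N}}{2^i+1}\sum_{n=0}^{2^i}a_n ,
\]
where $\mathcal U$ is a free ultrafilter.

\begin{proposition}\label{lower}
If $d\ge2$ and $\cQ$ is an injective $\cA$-module, then $\|y\|^2\le C\LIM_n\|s_ny\|^2$ for all $y\in\cQ$.
\end{proposition}

\begin{proof}
Let $r=1-2^{-N}$. Give $\cJ=\cQ\oplus\cQ$ the norm $(\|v\|^2+|y|_N^2)^{1/2}$ and the action
\[
f(v,y)=\bigl(fv+(f-f_r)y,\ f_ry\bigr).
\]
This is multiplicative, because $(v,y)\mapsto(v+y,y)$ carries it to the action on $\cQ\oplus\cQ_r$. By Lemma \ref{estimate}, the bound of $\cJ$ is at most a constant independent of $N$. Lemma \ref{uniform} therefore gives a module map $R:\cJ\to\cQ$ with $R(v,0)=v$ and $\|R\|\le C$, where $C$ does not depend on $N$.

The map $y\mapsto(-y,y)$ is a module map from $\cQ_r$ into $\cJ$. So $y\mapsto R(0,y)-y$ is a module map from $\cQ_r$ into $\cQ$. Its transpose maps the projective module $\cQ'$ into $(\cQ')_r$, and is zero by Corollary \ref{dilate}. Thus $\|y\|=\|R(0,y)\|\le C|y|_N$. Let $N\to\mathcal U$.
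\end{proof}

\begin{proof}[Proof of Theorem \ref{summand}]
Let $d\ge2$, let $\cP$ be projective over $\cA=\cR^\Gamma$, and put $\cQ=\cP'$. For each $j$, apply Proposition \ref{tilde} with $w=z_j$, and denote the resulting objects by $\cB_j$, $\widetilde\cP_j$, $\widetilde\cQ_j$ and $\iota_j$. Since $s_n=\sum_j\Av(z_j^n)$, Proposition \ref{lower} shows that
\[
(\iota_j)_j:\cQ\to\bigoplus_j\widetilde\cQ_j
\]
is bounded below. As $\cQ$ is injective, some module map is a left inverse of it. Transposing, we see that the identity of $\cP$ is a sum of $\cA$-module maps which factor through the $\cB_j$-modules $(\widetilde\cQ_j)'$. By Proposition \ref{tilde}(ii), these maps factor through $\widetilde\cP_j$. So $\cP$ is similar to a direct summand of $\bigoplus_j\widetilde\cP_j$.

By Corollary \ref{transfer}(i), $\widetilde\cP_j$ is projective over $\cB_j$. By Example \ref{three}(c), $\cB_j$ is an algebra of the same kind as $\cA$, with $(X\times\bT,d-1)$ in place of $(X,d)$. Start with $X$ a point and repeat the argument until one holomorphic variable is left. Then $\cP$ is similar to a summand of a finite direct sum of projective modules over copies of $\cB(\bT^{d-1})$, in each of which some coordinate $z_j$ is the disc variable. For $d=1$ this holds from the start.

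By Theorem \ref{parameters}(i), each of these modules is similar to the sum of a unitary $C(\bT^d)$-module and a module $H^2(\cE)$ on which $z_j$ is the shift. The first is a boundary module. If $\Gamma$ is trivial, the second is a face module by definition. If $\Gamma=S_d$, we may assume $j=1$. The second module is then a module over the subalgebra $\cB(X_G)$ of Example \ref{three}(b), and $p=z_1\cdots z_d$ acts on it as a pure isometry. By Lemma \ref{wold}, it is similar to a face module.
\end{proof}

\section{The projective objects}

It remains to show that a direct summand of a face module is again a face module, and to pass from $S_d$ to $G(m,t,d)$. The next lemma serves both purposes.

\begin{lemma}\label{commute}
Let $G$ be $S_d$ or trivial. Every module map $U$ from a face module $\cF$ to itself commutes with $C(X_G)$.
\end{lemma}

\begin{proof}
Let $w\in C(X_G)$ be the product of the coordinates of $\tau$, and let $g$ be a trigonometric polynomial on $X_G$. Let $g_j$ be $g$ if $G=S_d$, and the restriction of $g$ to the $j$-th torus if $G$ is trivial. With $\hat z_j=(z_i)_{i\ne j}$ and $w_j=\prod_{i\ne j}z_i$, the function
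\[
f_n=\sum_{j=1}^dw_j^n\,g_j(\hat z_j)
\]
is an invariant polynomial for large $n$. Fix $k$. For large $n$, all terms other than the $j$-th are divisible by $z_j^k$. Therefore $f_n$ acts on $\cF/\zeta^k\cF$ as $w^ng$.

The subspace $\zeta^k\cF=p^k\cF$ is invariant under $U$. So the operator induced by $U$ on $\cF/\zeta^k\cF$ commutes with $w^ng$. Taking $g=1$, it also commutes with the unitary $w^n$, and hence it commutes with $g$. Thus $UT_g-T_gU$ has range in $\bigcap_k\zeta^k\cF=\{0\}$.
\end{proof}

\begin{thm}\label{necessity}
Let $G$ be trivial or $G(m,t,d)$. Every module $\cP$ over $\cA=\cA(\bD^d)^G$ which is projective in $\fH$ or in $\fD$ is similar to the direct sum of a boundary module and a face module.
\end{thm}

\begin{proof}
\textbf{Step 1: passage to the symmetric group.}
If $G$ is trivial, put $\cA_0=\cA$ and $t=1$. Otherwise let $\cA_0$ be the algebra of symmetric functions of $z_1^m,\dots,z_d^m$. It is a copy of $\cA(\bD^d)^{S_d}$ in which the product of the coordinates is $p^t$. Decomposing under the cyclic group $G(m,1,d)/G$ gives $\cA=\bigoplus_{k=0}^{t-1}p^k\cA_0$, with bounded coordinate maps.

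We claim that $\cP$ is projective over $\cA_0$. Let $W:\cJ_0\to\cP'$ be an $\cA_0$-module map on a submodule of $\cJ$. Then $\cA\otimes_{\cA_0}\cJ=\cJ^t$ is an $\cA$-module, and $(y_k)\mapsto\sum_kp^kWy_k$ is an $\cA$-module map on the submodule $\cJ_0^t$. Extend it to $\cJ^t$ and restrict to the summand $k=0$. This extends $W$ and proves the claim.

\smallskip
\noindent\textbf{Step 2: the boundary part.}
By Theorem \ref{summand}, we may assume that the $\cA_0$-module $\cP$ is the range of an idempotent module map $U$ on $\cN\oplus\cF$, where $\cN$ and $\cF$ are a boundary module and a face module for $\cA_0$. Since $\cN=\bigcap_np^{tn}(\cN\oplus\cF)$, the subspace $\cN$ is invariant under $U$, and
\[
\cS:=\bigcap_np^n\cP=\cP\cap\cN .
\]
So $\cS$ is a closed $\cA$-submodule on which $p^t$ is unitary. In particular, $p$ is invertible on $\cS$ and its negative powers are bounded. The action therefore extends to the closure of $\bigcup_n\bar p^{\,n}\cA$, which is $C(\bT^d)^G$. Thus $\cS$ is similar to a boundary module. By Corollary \ref{boundary}, $\cP$ is similar to $\cS\oplus\cP/\cS$.

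\smallskip
\noindent\textbf{Step 3: the face part.}
Over $\cA_0$, the module $\cP/\cS$ is similar to the range $\cF_0$ of the idempotent $U_0$ which $U$ induces on $\cF$. By Lemma \ref{commute}, $\cF_0$ is invariant under $C(X_G)$. If $G$ is trivial, $\cF_0$ is then a $\cB(X_G)$-submodule of $\cF$, and Lemma \ref{wold} shows that it is similar to a face module.

Otherwise, transport the action of $p$ on $\cP/\cS$ to an operator $T$ on $\cF_0$. Lemma \ref{commute}, applied to $TU_0$, shows that $T$ commutes with $C(X_G)$. Moreover, $T^t$ is the restriction of the shift of $\cF$, so it is a pure isometry. By Lemma \ref{wold}, $\cF_0$ is similar to some $H^2(\cE)$, with $T$ as the shift $\zeta$. For $i<d$, the function $\theta_i\in\cA_0$ acts as $E_i+T^t\overline{E_{d-i}}$. This is the action on a face module for $G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Boundary modules are projective by Corollary \ref{boundary}. Face modules of finite multiplicity are projective by Theorem \ref{parameters}(ii) and Corollary \ref{transfer}(ii), applied to Example \ref{three}(b). For trivial $G$, one treats the $d$ components of $X_G$ separately.

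Conversely, let $\cP$ be projective in $\fH$. By Theorem \ref{necessity}, it is similar to $\cN\oplus H^2(\cE)$, and the summand $H^2(\cE)$ is projective over $\cA$. So a surjective $\cB(X_G)$-module map onto $H^2(\cE)$ has a right inverse commuting with $\cA$. After averaging, the right inverse commutes with $C(X_G)$ as well. Since $\cA$ and $C(X_G)$ generate $\cB(X_G)$, the module $H^2(\cE)$ is projective over $\cB(X_G)$. By Theorem \ref{parameters}(ii), $\cE$ has finite multiplicity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cramped}]
A completely bounded module which is projective in $\fC$ is projective in $\fD$, so Theorem \ref{necessity} gives the second assertion. Boundary modules are projective in $\fC$ by Corollary \ref{boundary}.

Let $\cQ$ be the dual of a face module. For trivial $G$, we may assume that the face module is carried by one component of $X_G$. We must extend an $\cA$-module map $W:\cJ_0\to\cQ$ from a submodule of a contractive module $\cJ$ to all of $\cJ$. Apply Proposition \ref{tilde}, with $\fK=\fH$, to Example \ref{three}(b). The disc variable $\zeta$ of $\cB$ belongs to $\cA$, so it acts as a contraction on $\widetilde\cJ$. By \cite{CCFW}, isometric modules are projective in the cramped category of the disc algebra. Dually, $\widetilde W:\widetilde{\cJ_0}\to\cQ$ extends to an operator on $\widetilde\cJ$ which commutes with $\zeta$. Averaging it gives an extension which is a $\cB$-module map. Its composition with $\iota$ extends $W$.
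\end{proof}

\end{document}
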